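\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\Q{\mathbf{Q}}\def\Z{\mathbf{Z}}\def\R{\mathbf{R}}\def\C{\mathbf{C}}\def\A{\mathbf{A}}
\def\G{\mathbf{G}}\def\H{\mathbf{H}}
\def\GL{\mathrm{GL}}\def\SL{\mathrm{SL}}\def\PGL{\mathrm{PGL}}\def\Sp{\mathrm{Sp}}\def\GSp{\mathrm{GSp}}
\def\SO{\mathrm{SO}}\def\GSO{\mathrm{GSO}}\def\PGSO{\mathrm{PGSO}}\def\Spin{\mathrm{Spin}}
\def\Sh{\mathrm{Sh}}\def\Eis{\mathrm{Eis}}\def\Hom{\mathrm{Hom}}\def\pr{\mathrm{pr}}\def\hgt{\mathrm{ht}}
\def\p{\mathfrak{p}}\def\W{\mathcal{W}}\def\sa{\mathsf{a}}\def\sfb{\mathsf{b}}
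\def\half{\tfrac12}

\title{Regulators of Siegel varieties and half-spin $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cauchi, Lemma and Rodrigues Jacinto wrote the regulators of certain motivic classes on the Siegel variety of genus $n$ as adelic integrals, and left these unevaluated for $n\ge4$. We evaluate them. They vanish identically for $n\ge5$, and for $n=4$ they compute non-critical values of half-spin $L$-functions of $\PGSO_8$. We then extend the genus four construction, in a different way, to every genus $n\ge4$. For these classes we prove the same $L$-value formula, and we show that their regulators are not all zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Beilinson's conjectures predict that non-critical $L$-values are regulators of motivic cohomology classes. To test them on a Shimura variety one has to construct classes, relate their regulators to an $L$-function, and show that the resulting identity is not $0=0$.

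For the Siegel variety of genus $n$ and dimension $d=n(n+1)/2$, the first step was taken in \cite{CLR} for almost all $n$. There, one or two modular units are pushed forward from a product of smaller Shimura varieties $\Sh_\H$, chosen so that the result $\Eis_{\mathcal M,n}$ has degree $d+1$. The main theorem of \cite{CLR} is the formula
\begin{equation}\label{CLRformula}
\langle r_{\mathcal D}(\Eis_{\mathcal M,n}),\omega_\Psi\rangle=\int_{\Sh_\H}\xi\wedge\iota^*\omega_\Psi .
\end{equation}
Here $\omega_\Psi$ is the harmonic $d$-form of a cusp form in the discrete series, and $\xi$ is a form on the modular curve factors. The integral is related to the Spin $L$-function for $n=2$ in \cite{Lem} and for $n=3$ in \cite{BCLR}, the latter by means of \cite{PS}. For $n=4,5,7$ it is unfolded in \cite{CLR}, but no $L$-function is identified.

Our first result settles all the cases $n\ge5$.

\begin{theorem}\label{thmA}
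Let $n\ge5$. Both sides of \eqref{CLRformula} are zero, for every subgroup $\H$, every choice of units and every $\Psi$ considered in \cite{CLR}.
\end{theorem}

So in higher genus the construction has to be changed. For every $n\ge4$ we take $\H_n=\GL_2\boxtimes\GL_2\boxtimes\GSp_{2n-4}$ inside $\G_n=\GSp_{2n}$ and push forward one modular unit $u(\Phi_f)$. At level $N$ this gives
\[ \Eis_n(\Phi_f)\in H^{4n-5}_{\mathcal M}\big(\Sh_{\G_n}(N),\overline\Q(2n-2)\big). \]
For $n=4$ this is the class of \cite{CLR}.

Say that a cuspidal representation $\pi$ of $\GSp_8(\A)$ is \emph{of type $n$} if its central character is trivial and $\pi_\infty$ contains the discrete series $\pi^1$ of $\Sp_8(\R)$ with Harish-Chandra parameter $(n,n-3,2-n,1-n)$. Type $4$ means Hodge type $(5,5)$, as in \cite{CLR}. To a vector $\Psi_f\in\pi_f$ of level $N$ we attach a closed rapidly decreasing form $\Omega_\Psi$ on $\Sh_{\G_n}(N)$, which is $\omega_\Psi$ when $n=4$. We also attach to it a number $c(\Psi_f)$, linear in $\Psi_f$. It is the first Fourier coefficient of a weight four cusp form obtained from $\Psi$ by descent (Proposition \ref{arch}).

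\begin{theorem}\label{thmB}
Let $n\ge4$ and let $\pi$ be of type $n$.
\begin{enumerate}
\item If $c=0$ on $\pi_f$, then $\langle r_{\mathcal D}(\Eis_n(\Phi_f)),\Omega_\Psi\rangle=0$ for all data. This happens whenever the theta lift of $\pi$ to the split group $\GSO_8$ is zero.
\item Otherwise, let $\Sigma\ni2,\infty$ be a finite set of places such that $c$ is non-zero on a vector spherical outside $\Sigma$. There is a cuspidal representation $\tau$ of $\PGSO_8(\A)$ with
\[ L^\Sigma(s,\pi,\Spin)=L^\Sigma(s,\tau,\Spin^+)\,L^\Sigma(s,\tau,\Spin^-) \]
and with the following property. For each prime $q\notin\Sigma$ there are $\Phi_f$ and $\Psi_f$, of some level $N$, such that $c(\Psi_f)\ne0$ and
\[ \langle r_{\mathcal D}(\Eis_n(\Phi_f)),\Omega_\Psi\rangle=C_{n,N}\,c(\Psi_f)\,\lim_{s\to1}\frac{L^\Sigma(s,\tau,\Spin^+)}{L(1-s,\tau_q,\Spin^+)}. \]
The constant $C_{n,N}$ is non-zero and depends only on $n$ and $N$.
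\end{enumerate}
\end{theorem}

No local integral is left undetermined. We show that the archimedean one is a non-zero constant times
\begin{equation}\label{gamma}
\gamma_n(s)=(2\pi)^{-4s}\,\Gamma(s)\Gamma(s+1)\Gamma(s+2)\Gamma(s+2n-3).
\end{equation}
This is the Gamma factor of a rank eight Hodge structure with types $(j,-j)$ for $j=0,0,\pm1,\pm2,\pm(2n-3)$, for which $s=1$ is not critical.

\begin{theorem}\label{thmC}
For every $n\ge4$ there are a representation $\pi$ of type $n$ and data for which the pairing in Theorem \ref{thmB} is non-zero. In particular $\Eis_n(\Phi_f)\ne0$ for some $\Phi_f$ and $N$.
\end{theorem}

Thus four is exactly the largest genus in which \eqref{CLRformula} can be non-zero. We point out the limits of these results. For $n\ge5$ our classes have degree less than $d+1$. We do not compare $c(\Psi_f)$ with the period in Beilinson's conjecture, and we do not characterise the theta lifts with $c\neq0$. Theorem \ref{thmC}, unlike the other two, uses Arthur's classification \cite{Art}.

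Theorem \ref{thmA} comes from a branching law for minimal $K$-types. For Theorem \ref{thmB}, we build $\Omega_\Psi$ near the genus four boundary components, which reduces every $n$ to one integral on $\GSp_8$. That integral contains a period over $\Sp_4$. The theta correspondence turns such periods into generalised Shalika coefficients (see \cite{Han} for the local theory), and triality turns these into Bessel coefficients of $\SO_8$. Triality and the similitude theta correspondence were combined earlier by Chenevier and Gan \cite{CG}. The Euler product is then extracted as in \cite{PSR} and \cite{PS}, using the formula of Kato, Murase and Sugano \cite{KMS}. The proof of Theorem \ref{thmC} adapts the method of Burger, Li and Sarnak \cite{BLS} to a non-compact period. It also uses the isolation argument of Bergeron and Clozel \cite{BC} and a positivity theorem of Sun \cite{Sun}.

\section{Preliminaries}

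\subsection{Groups}\label{groups}
Let $W_n$ be the symplectic space over $\Q$ with basis $e_i,f_i$ $(1\le i\le n)$ and $\langle e_i,f_j\rangle=\delta_{ij}$. Put $\G_n=\GSp(W_n)$, with similitude $\nu$ and centre $Z$. The subgroup $\H_n$ preserves the two planes spanned by $e_1,f_1$ and by $e_2,f_2$. We write $[L]=L(\Q)\backslash L(\A)$, and $\psi$ is the standard character of $\Q\backslash\A$.

For $n=4$ we drop the index and write $W=W'\oplus W''$, where $W'$ has indices $1,2$ and $W''$ has indices $3,4$. Let $\G'=\GSp(W')$. Let $\H'=\GL_2\boxtimes\GL_2\subset\G'$, with upper unipotent subgroup $U_{\H'}$. For $g\in\G'$, we denote by $\tilde g$ any element of $\G$ which restricts to $g$ on $W'$.

Let $X$ and $X^*$ be spanned by $e_1,e_2$ and by $f_1,f_2$. Let $U$ be the unipotent radical of the stabiliser of $X$ in $\G$. Its centre $U'$ is the Siegel unipotent radical of $\G'$. Its characters are
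\[ \chi_w(u)=\psi(\langle w_1,uf_1\rangle+\langle w_2,uf_2\rangle),\qquad w=(w_1,w_2)\in W''^2 . \]
Put $w^0=(e_3,f_3)$. Its stabiliser in $\Sp(W'')$ is the group $\SL_2$ acting on $e_4,f_4$, and we set $R=\SL_2\ltimes U$.

Let $M\subset\G'$ be the stabiliser of $X$ and $X^*$, and let $\alpha(m)=\det(m|X)/\nu(m)$. Then $\ker(\alpha)/Z=\PGL(X)=\PGL_2$. Let $\mathbf n(x)$ be its upper unipotent elements. In the basis $e_1,e_2,f_2,f_1$ put
\[ t(a)=\mathrm{diag}(a,a,1,1),\qquad d(b)=\mathrm{diag}(b,1,b,1). \]
Thus $\alpha(t(a))=a$ and $d(b)\in\PGL_2$.

\subsection{Motivic cohomology classes}
Let $\Phi=\Phi_\infty\otimes\Phi_f$ be a Schwartz--Bruhat function on $\A^2$, with $\Phi_\infty$ the Gaussian and $\Phi_f$ valued in $\overline\Q\subset\C$. Let $E(g,\Phi,s)$ be the Eisenstein series on $\GL_2$ attached to
\[ f(g,\Phi,s)=|\det g|^s\int_{\A^\times}\Phi((0,a)g)|a|^{2s}d^\times a . \]
It satisfies $E(g,\Phi,s)=E(g,\widehat\Phi,1-s)$, with $\widehat\Phi$ the symplectic Fourier transform. If $\Phi_f(0)=0$, then $E(g,\Phi,0)=\log|u(\Phi_f)(g)|$ for a modular unit $u(\Phi_f)$ with coefficients in $\overline\Q$ \cite[\S2.3]{CLR}.

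We use principal levels $N\ge3$ at which $\Phi_f$ is invariant. The finite map $\iota:\Sh_{\H_n}(N)\to\Sh_{\G_n}(N)$ has codimension $2n-3$.

\begin{definition}
If $\Phi_f(0)=0$, we put $\Eis_n(\Phi_f)=\iota_*\pr_1^*u(\Phi_f)$.
\end{definition}

\section{Archimedean regulators}

\subsection{The pairing}
A point $z$ of the Siegel space $\mathfrak H_n$ gives a Hodge metric on $W_n(\R)$. Let $\hgt(z)$ be the maximum of $1$ and of the inverse lengths of the non-zero integral vectors. A form on $\Sh_{\G_n}(N)$ is \emph{rapidly decreasing} if it and all its invariant derivatives are $O(\hgt^{-k})$ for every $k$. Invariant and logarithmic frames differ by functions of logarithmic growth \cite{Mum}. So such a form, just like a cusp form, is rapidly decreasing on a toroidal compactification in the sense of \cite{BCLR}.

By \cite{BCLR}, Deligne cohomology classes of degree $2e+1$ and twist $e+1$ are represented by pairs $(S,T)$ of tempered currents. A coboundary changes $T$ by an exact current and by a current in $F^{e+1}+\overline{F^{e+1}}$. Hence $T\mapsto T(\Omega)$ defines a linear form $\langle\;,\Omega\rangle$ whenever $\Omega$ is closed, rapidly decreasing and of type $(d-e,d-e)$. Push-forward is given by push-forward of currents. Taking $e=2n-3$ and normalising away a power of $2\pi i$, we get
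\begin{equation}\label{pairing}
\langle r_{\mathcal D}(\Eis_n(\Phi_f)),\Omega\rangle=\int_{\Sh_{\H_n}(N)}\log|u(\Phi_f)|\,\iota^*\Omega .
\end{equation}

\subsection{Vanishing in genus at least five}

\begin{proof}[Proof of Theorem \ref{thmA}]
The subgroups of \cite{CLR} come from partitions $n=\sum n_i$ with $n_1=1$ and $\sum n_i(n_i+1)\in\{d,d+1\}$. Thus $\sum n_i^2\ge n(n-1)/2$. If every $n_i$ were at most $n/2$, convexity would give $\sum n_i^2\le1+(n/2)^2+(n/2-1)^2$, and so $n\le4$. Hence some part $m$ exceeds $n/2$.

Let $\lambda$ be the Harish-Chandra parameter of a discrete series of $\Sp_{2n}(\R)$ with trivial infinitesimal character. Its minimal $K$-type $\Lambda$ is the sum of the non-compact roots positive on $\lambda$. Suppose that $\lambda$ has $k\ge n/2$ positive entries; the other case is the complex conjugate one. For $i\le k$,
\[ \Lambda_i=2+\sum_{j\ne i}\mathrm{sgn}(\lambda_i+\lambda_j)\ge2+(k-1)-(n-k)>0 . \]
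As $k>n-m$, we have $\Lambda_{n-m+1}>0$. By the interlacing rule for $\mathrm U(m)\subset\mathrm U(n)$, the $K$-type $\Lambda$ has no $\mathrm U(m)$-fixed vector.

The form $\xi$ has no component along the factor $\mathfrak H_m$. So the integrand of \eqref{CLRformula} only involves values $\omega_\Psi(Y\wedge Y')$, where $Y$ spans the top exterior power of the tangent space of $\mathfrak H_m$ and $Y'$ is tangent to the other factors. The vector $Y\wedge Y'$ is fixed by $\mathrm U(m)$, and $\omega_\Psi$ factors through $\Lambda$. The integrand is therefore zero.
\end{proof}

\subsection{Test vectors}\label{test}
From now on $n\ge4$, $r=n-4$, and $\pi$ is of type $n$. Identify $\mathfrak{sp}(W)_\C$ with $\mathrm{Sym}^2W_\C$, where $uv$ acts by $w\mapsto\langle u,w\rangle v+\langle v,w\rangle u$. Put $z_j^\pm=e^{i\pi/4}(e_j\mp if_j)/\sqrt2$, so that $\langle z_i^-,z_j^+\rangle=\delta_{ij}$. The elements $E_{ij}=z_i^+z_j^-$ span the complexified Lie algebra of $K=\mathrm U(4)$. The elements $A_{ij}=z_i^+z_j^+$ and $B_{ij}=z_i^-z_j^-$ span its complement $\p$.

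The minimal $K$-type $V$ of $\pi^1$ has highest weight $\Lambda=(n+1,n-3,1-n,1-n)$. Every $K$-type of $\pi^1$ is obtained from $\Lambda$ by adding roots from the list
\begin{equation}\label{roots}
2\epsilon_1,\quad\epsilon_1+\epsilon_2,\quad2\epsilon_2,\quad\epsilon_1+\epsilon_\mu,\quad-\epsilon_2-\epsilon_\mu,\quad-\epsilon_\mu-\epsilon_\kappa\qquad(\mu,\kappa\in\{3,4\});
\end{equation}
see \cite{VZ}. We realise $V$ in polynomials in $x,y\in\C^4$. It is spanned by the products of four coordinates $x_i$ and $2n-4$ minors $\Delta_{ij}=x_iy_j-x_jy_i$, and $E_{ij}$ acts by $x_i\partial_{x_j}+y_i\partial_{y_j}-(n-1)\delta_{ij}$. The vectors fixed by $K\cap\Sp(W'')$ are spanned by
\[ v_j=x_1^{4-j}x_2^j\,\Delta_{12}^{n-3}\Delta_{34}^{n-1}\qquad(0\le j\le4). \]
The vector $v_\H:=v_2$ spans the line fixed by $K\cap\H$. We write $\Psi=v_\H\otimes\Psi_f$.

For independent $x,y$, spanning a plane $\Pi$, let $\mathcal N\subset\p$ be spanned by
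\[ \sum_jB_{ij}x_j\ \ (1\le i\le4),\qquad\sum B_{ij}y_iy_j,\qquad\sum A_{ij}\zeta_i\zeta'_j\ \ (\zeta\in\Pi^\perp,\ \zeta'\in x^\perp). \]
This subspace depends $K$-equivariantly on $(x,y)$. At the base point $x=(1,0,0,0)$, $y=(0,1,0,0)$, its weights are the negatives of the ten roots \eqref{roots}.

\begin{lemma}\label{schmid}
If $\sum Y_k\otimes f_k\in\p\otimes V$ takes values in $\mathcal N$ as a function of $(x,y)$, then $\sum Y_kf_k=0$ in $\pi^1$.
\end{lemma}

\begin{proof}
Such tensors form a $K$-module. A highest weight vector in it has a non-zero component along the highest weight line of $V$. Evaluation at the base point shows that its weight is $\Lambda$ minus a root in \eqref{roots}. This $K$-type does not occur in $\pi^1$.
\end{proof}

Let us make these relations explicit. Latin indices now lie in $\{1,2\}$ and Greek ones in $\{3,4\}$. Write a generic plane $\Pi$ as a graph in two ways, $x_\mu=\sum T_{\mu j}x_j$ and $x_j=\sum S_{j\mu}x_\mu$. The entries of $T$ are minors divided by $\Delta_{12}$, and those of $S=T^{-1}$ are minors divided by $\Delta_{34}$. Define $2\times2$ matrices of $\p$-valued rational functions by
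\[ \sa_{ij}=\sum A_{i\mu}S_{j\mu},\quad A'_{ij}=\sum A_{\mu\kappa}S_{i\mu}S_{j\kappa},\quad \sfb_{ij}=\sum B_{i\mu}T_{\mu j},\quad B'_{ij}=\sum B_{\mu\kappa}T_{\mu i}T_{\kappa j}. \]
The entries of $A-\sa-{}^t\sa+A'$, of $(x_2,-x_1)(A-\sa)$, of $B+\sfb+{}^t\sfb+B'$ and of $(B+\sfb)\,{}^t(x_1,x_2)$ lie in $\mathcal N$. Put $u=x_2/x_1$. Solving, we find that $\sa=\sa^0+\sa'$ and $\sfb=\sfb^0+\sfb'$ modulo $\mathcal N$, where
\begin{equation}\label{ab}
\sa^0=\begin{pmatrix}\half A_{11}&\frac u2A_{11}\\A_{12}-\frac u2A_{11}&\half A_{22}\end{pmatrix},\qquad
\sfb^0=\begin{pmatrix}-\half B_{11}&\frac u2B_{22}\\-B_{12}-\frac u2B_{22}&-\half B_{22}\end{pmatrix},
\end{equation}
and $\sa',\sfb'$ are the transposes of these matrices with $A,B$ replaced by $A',B'$. The remaining equations say that $\mathcal N$ contains
\begin{equation}\label{closed}
(x_2,-x_1)(A-A')\,{}^t(x_2,-x_1)\quad\text{and}\quad(x_1,x_2)(B-B')\,{}^t(x_1,x_2).
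\end{equation}

Let $\mathcal V_r\subset\bigwedge^{4r}(W_\C^r)^\vee$ be spanned by the volume forms of the spaces $(W_\C/L)^r$, with $L$ Lagrangian. It is irreducible of highest weight $(r,r,r,r)$. The projection $\pr_V:\bigwedge^{10}\p\otimes\mathcal V_r^\vee\to V$ is a cocycle for $\pi^1\otimes\mathcal V_r$ \cite[II.5.3]{BW}. Together with $\Psi_f$ it gives a closed $\mathcal V_r$-valued form $\omega_\Psi$ on each component of $\Sh_\G(N)$. We view it as a closed scalar form on the universal space $\mathfrak H_4\times W_\R^r$, where it has type $(5+2r,5+2r)$.

\begin{lemma}\label{nonzero}
Let $X_0$ span $\bigwedge^{10}\p_\H$, where $\p_\H\subset\p$ is the subspace tangent to $\H$, and let $Y_0$ span $\bigwedge^{4r}W''^r$. Then $\pr_V(X_0\otimes Y_0)$ is a non-zero multiple of $v_\H$.
\end{lemma}

\begin{proof}
The vector is fixed by $K\cap\H$. Its value at $(x,y)$ is the pairing of $X_0\otimes Y_0$ with volume forms of $\p/\mathcal N$ and of $(W_\C/L)^r$, where $L=\Pi\oplus\Pi^\perp\subset\langle z^-\rangle\oplus\langle z^+\rangle$. For generic $(x,y)$, the map $\p_\H\to\p/\mathcal N$ is onto by \eqref{ab} and \eqref{closed}, and $L\cap W''_\C=0$.
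\end{proof}

\subsection{Integral expression for the pairing}
If $r=0$, put $\Omega_\Psi=\omega_\Psi$. Suppose that $r>0$, and write a point of $\mathfrak H_n$ as $\left(\begin{smallmatrix}z_1&z_2\\{}^tz_2&z_3\end{smallmatrix}\right)$ with $z_1\in\mathfrak H_4$. Then $(z_1,z_2)$ is a point of $\mathfrak H_4\times W_\R^r$. The positive matrix
\[ \mathbf t=\mathrm{Im}\,z_3-{}^t(\mathrm{Im}\,z_2)(\mathrm{Im}\,z_1)^{-1}\mathrm{Im}\,z_2 \]
is the inverse of the Gram matrix of $e_5,\dots,e_n$. Each $\partial\bar\partial\mathbf t_{kl}$ is a constant multiple of the flat form pairing the $k$-th and $l$-th copies of $W$. This form vanishes on $L^r$ for every Lagrangian $L$, so its product with $\mathcal V_r$ is zero. Thus
\begin{equation}\label{primitive}
\omega_\Psi\wedge\partial\bar\partial\mathbf t_{kl}=0 .
\end{equation}
For a test function $\varrho$ on the cone of positive matrices, put
\[ \Omega^0=\varrho(\mathbf t)\,\omega_\Psi\wedge\bigwedge_{k\le l}\partial\mathbf t_{kl}\wedge\bar\partial\mathbf t_{kl},\qquad\Omega(\varrho)=\sum_{\gamma\in\Gamma'\backslash\Gamma}\gamma^*\Omega^0 . \]
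Here $\Gamma\subset\Sp_{2n}(\Z)$ is the principal subgroup of level $N$, and $\Gamma'$ is its subgroup fixing $e_5,\dots,e_n$. The components of all our Shimura varieties are indexed by $(\Z/N)^\times$, and we make this construction on each of them. By \eqref{primitive}, $\Omega(\varrho)$ is closed. Its type is $(e,e)$ with $e=\dim\Sh_{\H_n}$. Fix $\varrho$ of integral $1$ and put $\Omega_\Psi=\Omega(\varrho)$.

For $\varphi\in\pi$ let
\[ I(s,\Phi,\varphi)=\int_{\H(\Q)Z(\A)\backslash\H(\A)}E(h_1,\Phi,s)\varphi(h)\,dh . \]

\begin{theorem}\label{regint}
The form $\Omega_\Psi$ is rapidly decreasing, and
\[ \langle r_{\mathcal D}(\Eis_n(\Phi_f)),\Omega_\Psi\rangle=C\cdot I(0,\Phi,\Psi), \]
where $C\ne0$ depends only on $n$ and $N$.
\end{theorem}

\begin{proof}
For $r=0$ this follows from \eqref{pairing} and Lemma \ref{nonzero}. Let $r>0$. For $Y\ge1$, let $\varrho_Y$ be the dilate of $\varrho$ by $Y$, rescaled to have integral $1$.

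The terms of $\Omega(\varrho_Y)$ are indexed by the primitive isotropic frames $\mathbf x\equiv(e_5,\dots,e_n)\bmod N$. If the term $\mathbf x$ is non-zero at $z$, the Gram matrix of $\mathbf x$ is comparable to $Y^{-1}$ times the identity. There are $O(\hgt(z)^A)$ such frames, for a fixed $A$. Let $\hgt_{\mathbf x}$ be the height of the rank eight lattice $\mathbf x^\perp/\mathbf x$. The filtration $\mathbf x\subset\mathbf x^\perp$ shows that $\hgt(z)\ll\max(Y^{1/2},\hgt_{\mathbf x})$. By cuspidality, the term is $O(Y^A\hgt_{\mathbf x}^{-k})$ for every $k$, and similarly for its derivatives. For fixed $Y$, this proves rapid decay.

Let $\mathcal J(\varrho)$ be the integral \eqref{pairing} for $\Omega(\varrho)$. Suppose that $\varrho$ is a second partial derivative of a test function. By \eqref{primitive}, $\Omega(\varrho)$ is then $\partial\bar\partial$ of a series of the same kind, with one factor $\partial\mathbf t$ and one factor $\bar\partial\mathbf t$ omitted. As $\log|u|$ is pluriharmonic of moderate growth, Stokes' theorem gives $\mathcal J(\varrho)=0$. Hence $\mathcal J(\varrho)$ depends only on the moments of $\varrho$ of order at most one. In particular $\mathcal J(\varrho_Y)$ is an affine function of $Y$.

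The frames inside the factor $W_{n-2}$ of $\H_n$ form one orbit under $\Gamma\cap\H_n$. Unfold it, and integrate over $z_3$ and over the torus $W''^r_\R/NW''^r_\Z$. By Lemma \ref{nonzero} we get $C\cdot I(0,\Phi,\Psi)$, with $C\neq0$ independent of $Y$.

Let $\mathbf x$ be any other frame contributing at a point $z$ of $\mathfrak H_1\times\mathfrak H_1\times\mathfrak H_{n-2}$. The projections of its vectors to the three factors are integral and have length $O(Y^{-1/2})$. For large $Y$ they lie in $\mathbf x^\perp$, since their pairings with $\mathbf x$ are small integers. They do not all lie in the span of $\mathbf x$: by the congruence, the projections to $W_{n-2}$ already have rank $r$, and some other projection is non-zero. Thus $\hgt_{\mathbf x}\gg Y^{1/2}$, and so $\hgt_{\mathbf x}\gg\hgt(z)$. These frames therefore contribute $O(Y^{-1})$ in total. An affine function with a finite limit is constant, and the theorem follows.
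\end{proof}

\section{Unfolding}

\subsection{Fourier coefficients}
For $\varphi\in\pi$ put $\varphi_w(g)=\int_{[U]}\varphi(ug)\chi_w(u)\,du$ and $\ell\varphi(g)=\int_{[\SL_2]}\varphi_{w^0}(kg)\,dk$. For $g\in\G'(\A)$ define
\[ \beta_\varphi(g)=\int_{\SL_2(\A)\backslash\Sp(W'')(\A)}\ell\varphi(h\tilde g)\,dh,\qquad\W_\varphi(g)=\int_{\Q\backslash\A}\beta_\varphi(\mathbf n(x)g)\psi(-x)\,dx . \]
For $m\in M(\A)$ we have $\chi_{w^0}\circ\mathrm{Ad}(h\tilde m)=\chi_w$ with $\langle w_1,w_2\rangle=\alpha(m)$. All derivatives of $\varphi$ are bounded, so $\varphi_{w^0}(h\tilde m)$ is dominated by a Schwartz--Bruhat function of $w$. Hence the integrals converge, and $\beta_\varphi(m)$ is dominated by a power of $|\alpha(m)|$ times a Schwartz--Bruhat function of $\alpha(m)$. The same holds for its derivatives. The function $\beta_\varphi$ is left invariant under $U'(\A)$ and $\PGL_2(\Q)$.

The following is a variant of the unfolding in \cite[\S4.2]{CLR}.

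\begin{proposition}\label{unfold}
For $\mathrm{Re}(s)$ large,
\[ I(s,\Phi,\varphi)=\int_{(ZU_{\H'})(\A)\backslash\H'(\A)}f(h_1,\Phi,s)\W_\varphi(h)\,dh . \]
\end{proposition}

\begin{proof}
Let $F(g)=\int_{[\Sp(W'')]}\varphi(h\tilde g)\,dh$, and let $F^{U'}$ be its constant term along $U'$. Expand $F^{U'}$ along $U/U'$. If $w$ spans an isotropic subspace $X'$, its orbit contributes a constant term of $\varphi$ for the stabiliser of $X+X'$, hence zero. The other orbits are classified by $\langle w_1,w_2\rangle\in\Q^\times$. So $F^{U'}(g)=\sum_{a\in\Q^\times}\beta_\varphi(t(a)g)$.

Now unfold the Eisenstein series and expand $F$ along the Klingen unipotent radical of $\G'$. The non-trivial characters form one orbit. They give the integral of $f$ against the $\psi$-coefficient of $F^{U'}$, over $t(\Q^\times)(ZU_{\H'})(\A)\backslash\H'(\A)$. This is the asserted expression, and the bounds above give absolute convergence.

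For the trivial character, expand $\varphi$ successively along $e_1\otimes W''$, $e_3\otimes(\Q e_2+\Q f_2)$ and $e_2\otimes(\Q e_4+\Q f_4)$. At each step the trivial character gives a constant term. The other characters form one orbit, and its stabiliser supplies the centre of the next Heisenberg group. The last orbit gives a constant term for the Siegel parabolic. So the total contribution is zero.
\end{proof}

\subsection{The archimedean integral}

\begin{proposition}\label{arch}
There are a sign $\varepsilon$ and a linear form $c$ on $\pi_f$ such that, for $a,b\in\R^\times$,
\[ \W_\Psi(d(b)t(a))=c(\Psi_f)\,b^2e^{-2\pi|b|}\,|a|^{n+1}K_{2n-4}\big(4\pi\sqrt{2|a|}\big) \]
if $\varepsilon ab>0$, while $\W_\Psi(d(b)t(a))=0$ otherwise. Moreover $c=0$ if and only if $\beta_\varphi=0$ for all $\varphi\in V\otimes\pi_f$.
\end{proposition}

\begin{proof}
In this proof replace $z_1^\pm,z_2^\pm$ by $(z_1^\pm\pm iz_2^\pm)/\sqrt2$ and $(z_1^\pm\mp iz_2^\pm)/\sqrt2$. The relations of \S\ref{test} hold in the new basis, and $v_\H$ becomes a multiple of $v_0-2v_2+v_4$. Put $\bar1=2$, $\bar2=1$ and $\xi_i=z_i^++z_{\bar\imath}^-$. These are the vectors $e^{i\pi/4}(e_1\pm ie_2)$ of $X_\C$. The algebra $\mathfrak{sl}(X)_\C$ is spanned by $E_{11}-E_{22}$, $A_{11}-B_{22}$ and $A_{22}-B_{11}$. The element $J=A_{12}-B_{12}$ is $-1$ on $X$, so it acts on functions of $t(a)$ by $-2a\partial_a$.

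For $v,v'\in\pi^1$, write $v\equiv v'$ if $\beta_{v\otimes\Psi_f}=\beta_{v'\otimes\Psi_f}$ on $M(\R)$. This relation is preserved by $\mathfrak{gl}(X)$. The images of $\mathfrak{sp}(W'')$ and of the $\xi_i\xi_j$ are $\equiv0$. Hence, as leftmost operators,
\begin{equation}\label{nil}
A_{11}+B_{22}\equiv-2E_{12},\qquad A_{22}+B_{11}\equiv-2E_{21},\qquad A_{12}+B_{12}\equiv-E_{11}-E_{22}.
\end{equation}
We also have $E_{12}v_j=jv_{j-1}$, $E_{21}v_j=(4-j)v_{j+1}$ and $E_{11}v_j=-E_{22}v_j=(2-j)v_j$.

\emph{Step 1: weight four.} By Lemma \ref{schmid} and \eqref{closed}, for $0\le j\le2$,
\[ A_{22}v_j-2A_{12}v_{j+1}+A_{11}v_{j+2}\equiv0,\qquad B_{11}v_j+2B_{12}v_{j+1}+B_{22}v_{j+2}\equiv0 . \]
The sum of these is $(J+6)v_{j+1}\equiv0$. The corresponding function of $a$ is a multiple of $|a|^3$ on each half-line and decays at infinity. So $v_1\equiv v_2\equiv v_3\equiv0$. The difference now gives $(A_{22}-B_{11})v_0\equiv0$ and $(A_{11}-B_{22})v_4\equiv0$. Thus, for fixed $a$, one of $v_0,v_4$ gives a holomorphic modular form of weight four on $\SL(X)$, and the other an antiholomorphic one. Both are bounded on the group, hence cuspidal.

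By \eqref{nil}, if $v\equiv0$ then $A_{11}v\equiv B_{22}v\equiv-E_{12}v$. Also $A_{11}v_2$, $A_{12}v_1$, $A_{22}v_0$ and $B_{11}v_0$ are all $\equiv0$. Using $[B_{11},A_{11}]=4E_{11}$, we obtain
\begin{gather*}
A_{11}v_1\equiv B_{22}v_1\equiv-v_0,\qquad A_{12}v_0\equiv-B_{12}v_0\equiv\half Jv_0,\qquad B_{11}A_{11}v_0\equiv(8-J)v_0,\\
B_{22}A_{11}v_2\equiv2v_0,\qquad B_{22}A_{12}v_1\equiv(1-\half J)v_0,\qquad B_{22}A_{22}v_0\equiv-Jv_0,\\
B_{12}A_{12}v_0\equiv-\tfrac14J(J+2)v_0,\qquad B_{12}A_{11}v_1\equiv\half(J+2)v_0 .
\end{gather*}

\emph{Step 2: a differential equation.} Put
\[ P_{i\mu}=\xi_iz_\mu^+=A_{i\mu}+E_{\mu\bar\imath},\qquad Q_{i\mu}=\xi_{\bar\imath}z_\mu^-=B_{i\mu}+E_{\bar\imath\mu},\qquad D=\sum_\mu(P_{1\mu}Q_{1\mu}-P_{2\mu}Q_{2\mu}). \]
The element $D$ lies in the enveloping algebra of $U$, and $d\chi_w(D)=\pm8\pi^2\langle w_1,w_2\rangle$ with a fixed sign. So $D$ multiplies $\beta(m)$ by $\pm8\pi^2\alpha(m)$. We claim that
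\begin{equation}\label{ode}
Dv_0\equiv-\tfrac14(J+6)(J+4n-2)v_0 .
\end{equation}
Below, functions multiply vectors of $V$ before any operator acts. Put $\mathcal E_{jk}=E_{jk}+(n+1)\delta_{jk}$. For $v$ in the span of the $v_j$, differentiation gives
\[ E_{k\mu}v=(n-1)S_{k\mu}v,\qquad\sum_\mu E_{k\mu}T_{\mu j}v=(n+1)\delta_{jk}v,\qquad\sum_\mu E_{\mu k}S_{j\mu}v=\mathcal E_{jk}v . \]
Lemma \ref{schmid} and \eqref{ab} then give
\[ Q_{i\mu}v_0=\sum_j\big(\sfb^0_{ij}+(n-1)\delta_{j\bar\imath}+\sfb'_{ij}\big)S_{j\mu}v_0 . \]
To see that the lemma applies, put $B''=B'_{12}+uB'_{22}=x_1^{-1}\sum B_{\mu\kappa}T_{\mu2}x_\kappa$. Then $\sfb'=-\half B'-\half B''\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. So the denominators in $\sfb'S$ divide $x_1\Delta_{12}\Delta_{34}$, and all coefficients lie in $V$.

We have $[P_{i\mu},B_{\kappa\lambda}]=-\delta_{\mu\kappa}Q_{\bar\imath\lambda}-\delta_{\mu\lambda}Q_{\bar\imath\kappa}$. Hence the terms with $\sfb'$ contribute to $Dv_0$
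\[ (2\sfb_{21}+u\sfb_{22}-\sfb_{12}+n+1)v_0\equiv-2B_{12}v_0-2B_{22}v_1+(n+1)v_0\equiv(J+n+3)v_0 . \]
Here the lemma applies because the discarded term is $B''v_0$.

For the other terms put $g_{ij}=\sa^0_{ij}+\mathcal E_{j\bar\imath}$. For $v=v_0,v_1$, Lemma \ref{schmid} gives $\sum_\mu P_{i\mu}S_{j\mu}v=g_{ij}v$ modulo the image of $\mathfrak{sp}(W'')$; the denominators now divide $x_1\Delta_{34}^2$. Since $[P_{i\mu},B_{kl}]=-\delta_{ik}E_{\mu l}-\delta_{il}E_{\mu k}$, we get
\[ \sum_\mu P_{i\mu}B_{kl}S_{j\mu}v\equiv(B_{kl}g_{ij}-\delta_{ik}\mathcal E_{jl}-\delta_{il}\mathcal E_{jk})v . \]
The terms $D_{ij}=\sum_\mu P_{i\mu}(\sfb^0_{ij}+(n-1)\delta_{j\bar\imath})S_{j\mu}v_0$ are therefore
\begin{align*}
D_{11}&\equiv-\tfrac14B_{11}A_{11}v_0+(n+3)v_0\equiv(\tfrac14J+n+1)v_0,\\
D_{12}&\equiv\half B_{22}(\half A_{11}v_2+nv_1)+(n-1)\big(\half A_{11}v_1+(n-1)v_0\big)\equiv(n-1)(n-2)v_0,\\
D_{21}&\equiv(n-1-B_{12})\big(A_{12}v_0-\half A_{11}v_1+(n+3)v_0\big)\\
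&\qquad-\half B_{22}\big(A_{12}v_1-\half A_{11}v_2+(n+2)v_1\big)+(n+4)v_0\\
&\equiv\big(\tfrac14J^2+(n+2)J+n^2+4n+2\big)v_0,\\
D_{22}&\equiv-\half B_{22}(\half A_{22}v_0+4v_1)+(n-1)v_0\equiv(\tfrac14J+n+1)v_0 .
\end{align*}
Adding $D_{11}+D_{12}-D_{21}-D_{22}$ to $(J+n+3)v_0$ gives \eqref{ode}.

\emph{Step 3: conclusion.} By \eqref{ode}, the function attached to $v_0$ satisfies
\[ (a\partial_a-3)(a\partial_a-2n+1)\beta=\pm8\pi^2a\,\beta . \]
Exchanging the indices $1,2$ gives the equation for $v_4$, with the opposite sign. On the half-line where $\pm a<0$, no non-zero solution decays. On the other, the decaying solutions are the multiples of $|a|^{n+1}K_{2n-4}(4\pi\sqrt{2|a|})$.

So $\beta_\Psi$ is this function times a weight four cusp form, which is holomorphic for one sign of $a$ and antiholomorphic for the other. Taking $\psi$-coefficients proves the formula for $b>0$. The case $b<0$ follows because $d(-1)t(-1)\in K\cap\H$. The last assertion follows from the Iwasawa decomposition, Step 1, and the expansion $\beta_\varphi(g)=\sum_{b\in\Q^\times}\W_\varphi(d(b)g)$.
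\end{proof}

In the coordinates $d(b)t(a)$, the section $f$ and the invariant measure together contribute $\pi^{-s}\Gamma(s)|b|^s|a|^{s-2}d^\times a\,d^\times b$ at infinity. Up to non-zero constants, the integral in $b$ is $(2\pi)^{-s}\Gamma(s+2)$ and the integral in $a$ is $(8\pi^2)^{-s}\Gamma(s+1)\Gamma(s+2n-3)$. The product is \eqref{gamma}. After rescaling the archimedean measure, Proposition \ref{unfold} becomes
\begin{equation}\label{finite}
I(s,\Phi,\Psi)=\gamma_n(s)\int_{(ZU_{\H'})(\A_f)\backslash\H'(\A_f)}f(h_1,\Phi_f,s)\,c(\tilde h\Psi_f)\,dh .
\end{equation}

\subsection{Theta lifts and triality}
Let $\GSO_8$ be the identity component of the similitude group of the split quadratic space $W'\oplus W'^\vee$. The pairs in $\G\times\GSO_8$ with equal similitudes act by the Weil representation $\omega$ on Schwartz--Bruhat functions $\phi$ on $\Hom(W',W)(\A)$. An element $b$ of the unipotent group $\bigwedge^2W'$ multiplies $\phi(x)$ by $\psi((x^*\langle\;,\;\rangle)(b))$, and $\SL(W')$ acts by right translation. We embed $\G'$ in $\GSO_8$ with the same similitude, so that $\omega(g,g')\phi(x)=\phi(g^{-1}xg')$. The theta lift
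\[ \theta(\phi,\varphi)(h)=\int_{[\Sp(W)]}\sum_x\omega(g_1g,h)\phi(x)\,\varphi(g_1g)\,dg_1\qquad(\nu(g)=\nu(h)) \]
is a function on $[\PGSO_8]$.

\begin{lemma}
The function $\theta(\phi,\varphi)$ is cuspidal.
\end{lemma}

\begin{proof}
By the tower property \cite{Ral2} and complex conjugation, it suffices to show that $\pi^1$ has no local lift to $\mathrm O(k,k)$ for $k\le3$. The degree of a $K$-type $\mu$ is $\sum|\mu_i|$. The form $\mu_1+\mu_2-\mu_3-\mu_4$ is non-negative on \eqref{roots}, so $\Lambda$ has minimal degree in $\pi^1$. If a lift existed, $\Lambda$ would occur in the joint harmonics \cite{How}. Its negative part $(n-1,n-1)$ would then be the diagram of a representation of $\mathrm O(k)$. The first two columns of this diagram have total length $4$, so $k\ge4$.
\end{proof}

Let $\epsilon_1,\dots,\epsilon_4$ now be the weights of $e_1,e_2,f_2,f_1$ for $\GSO_8$. Let $\eta_1,\dots,\eta_4$ be the half-sums $\half\sum\pm\epsilon_i$ with signs $(++--)$, $(++++)$, $(+-+-)$, $(+--+)$. The roots are the $\pm\eta_i\pm\eta_j$. By triality there is an isogeny $\SO_8\to\PGSO_8$ for which the $\pm\eta_i$ are the weights of the standard representation. Its dual is a half-spin representation, which we call $\Spin^+$.

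Let $U_B\subset\SO_8$ be the unipotent radical of the stabiliser of the flag $(\eta_1,\eta_2)$. In $\GSO_8$ it is generated by $X\wedge W'$, by $\Hom(X^*,X)\subset\SL(W')$, and by the root group of $\eta_1-\eta_2$. This last group is opposite to $\mathbf u(y):=y\,f_1\wedge f_2$. Let $\psi_B$ be the character equal to $\psi\circ\langle\;,\;\rangle$ on the first group, trivial on the second, and equal to $\psi$ on the third. It is a Bessel character, with stabiliser $\SO_3=\PGL_2\subset M/Z$. The element $t(a)$ is the image of $\mathrm{diag}(a,1,\dots,1,a^{-1})$. Put $B_\theta(h)=\int_{[U_B]}\theta(uh)\psi_B(u)^{-1}du$.

Let $x_0:W'\to W$ be the inclusion. Its orbit under $\Sp(W)$ is closed, and its stabiliser is $\Sp(W'')$.

\begin{proposition}\label{seesaw}
Suppose that $\phi(g^{-1}x_0)=\int_{\Sp(W'')(\A)}\phi'(hg)\,dh$ with $\phi'\in C_c^\infty(\Sp(W)(\A))$. With compatible measures,
\[ \int_\A B_{\theta(\phi,\varphi)}(\mathbf u(y)g)\,dy=\beta_{\pi(\phi')\varphi}(g)\qquad(g\in\G'(\A)). \]
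\end{proposition}

\begin{proof}
We compute the coefficient of the theta kernel. Integration over $X\wedge W'$ retains the $x$ which preserve the pairings of $X$ with $W'$. By Witt's theorem these are the rational translates of the maps $e_j\mapsto e_j$, $f_j\mapsto f_j+y_j$ with $y_j\in X^\perp=X\oplus W''$. Integration over $\Hom(X^*,X)$ turns the sum over the components in $X$ into an integral. Poisson summation in $W''^2$ then gives $\sum_w\phi^\sharp(w)$, where
\[ \phi^\sharp(w)=\int_{X^\perp(\A)^2}\phi(e_1,e_2,f_2+y_2,f_1+y_1)\,\psi(\langle w_1,y_1\rangle+\langle w_2,y_2\rangle)\,dy_1dy_2 . \]
The element $\mathbf u(y)$ multiplies $\phi$ by $\psi(y\langle xf_1,xf_2\rangle)$. The opposite root group acts in the same way on the Fourier transform of $\phi$ in these two variables. Now $\phi^\sharp(w)$ only involves that transform on $w+X^2$, where the quadratic form is constant. So the last integration retains the $w$ with $\langle w_1,w_2\rangle=1$, for the right choice of sign in the parametrisation of the root group. These $w$ form the orbit of $w^0$. The group $U$ acts on $\phi^\sharp(w)$ by $\chi_w$. Unfolding gives
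\[ B_\theta(h)=\int_{R(\A)\backslash\Sp(W)(\A)}(\omega(g_1g,h)\phi)^\sharp(w^0)\,\ell\varphi(g_1g)\,dg_1 . \]
Take $h=\mathbf u(y)$, and use Iwasawa coordinates $(m,h'')\in\GL(X)\times\Sp(W'')$. Up to a power of $|\det m|$, the first factor is dominated by a Schwartz--Bruhat function of $(m,m^{-1},h''^{-1}w^0,y)$. So everything converges absolutely, including the integral in $y$.

By Fourier inversion, the integral in $y$ imposes $\langle f_1+y_1,f_2+y_2\rangle=0$. This equation defines the orbit $Ux_0$, so
\[ \int_\A(\omega(\mathbf u(y))\phi)^\sharp(w^0)\,dy=\int_{U(\A)}\phi(ux_0)\chi_{w^0}(u)\,du . \]
Hence $\int B_\theta(\mathbf u(y))\,dy=\int_{\SL_2(\A)\backslash\Sp(W)(\A)}\phi(g_1^{-1}x_0)\,\ell\varphi(g_1)\,dg_1$. This is the assertion for $g=1$. The general case follows on replacing $(\phi,\varphi)$ by $(\omega(\tilde g,g)\phi,\tilde g\varphi)$.
\end{proof}

Since the orbit is closed, every $\phi'$ comes from some $\phi$, and at the finite places every $\phi$ comes from some $\phi'$. A $K$-finite $\varphi$ is fixed by some $\pi(\phi')$. So $c=0$ if the theta lift of $\pi$ is zero. Together with \eqref{finite} and Theorem \ref{regint}, this proves Theorem \ref{thmB}(1).

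\subsection{The Euler product}
For a function $\mathcal F$ on $\H'(\A_f)$, write $I_p(\mathcal F)$ for its integral against $f(h_1,\Phi_p,s)$ in the variable at $p$, as in \eqref{finite}.

\begin{proposition}\label{unram}
Let $\Psi_f$ be spherical outside $\Sigma\ni2,\infty$. There are finitely many cuspidal representations $\tau$ of $\PGSO_8(\A)$, and vectors $\Psi_{f,\tau}$ in the span of the $\G(\A^\Sigma)$-translates of $\Psi_f$, such that $c(\Psi_f)=\sum_\tau c(\Psi_{f,\tau})$ and the following holds for $p\notin\Sigma$.
\begin{enumerate}
\item The Satake parameter of $\pi_p$ is the image of that of $\tau_p$ under $\Spin_8\to\Spin_9$.
\item The function $\mathcal F(h)=c(\tilde h\Psi_{f,\tau})$ is right $\H'(\Z_p)$-invariant. If $\Phi_p$ is the characteristic function of $\Z_p^2$, then $I_p(\mathcal F)=L(s,\tau_p,\Spin^+)\,\mathcal F|_{h_p=1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
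Choose $\phi$ and $\phi'$, unramified outside $\Sigma$, with $\pi(\phi')\Psi=\Psi$. The cusp form $\theta=\theta(\phi,\Psi)$ has a fixed level and is finite under the centre of the enveloping algebra. So it is a finite sum of eigenforms $\theta_\tau$ for the Hecke algebra outside $\Sigma$. Assertion (1) is the unramified theta correspondence (\cite{Ral1}; see \cite{CG} for similitudes).

Each $\theta_\tau$ is obtained from $\theta$ by a Hecke operator. It is therefore a finite sum of theta lifts whose data have been changed only outside $\Sigma$. Proposition \ref{seesaw} gives $\Psi_{f,\tau}$ such that
\[ \beta_{v_\H\otimes\Psi_{f,\tau}}(g)=\int_\A B(\mathbf u(y)g)\,dy,\qquad B:=B_{\theta_\tau}. \]
Summing over $\tau$ gives the identity for $c$.

Let $p\notin\Sigma$ and $m\in M(\Q_p)$, and fix the variables away from $p$. Commuting $\mathbf u(y)$ with the elements $f_1\mapsto f_1+y'e_2$, $y'\in\Z_p$, shows that $B(m\mathbf u(y))=0$ unless $y\in\Z_p$. Also $\mathbf u(y)m=m\mathbf u(\alpha(m)y)$. So the integral in $y_p$ equals $|\alpha(m)|^{-1}B(m)$.

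We recall the formula of \cite[Theorems 10.8 and 10.9]{KMS} for $\SO_8\times\SO_3$. Let $B^0$ be a function on $\SO_8(\Q_p)$ which is $(U_B,\psi_B)$-equivariant. Assume that it is a spherical Hecke eigenfunction for $\SO_8$ on the right and for $\SO_3$ on the left, with Satake parameters $x_j^{\pm1}$ and $y^{\pm1}$. Put $P(x)=(1-p^{-1/2}yx)(1-p^{-1/2}y^{-1}x)$. Then $p^{3k}B^0(t(p^k))=B^0(1)A_k/A_0$ for $k\ge0$, where $A_k$ is the sum over both Weyl groups of the translates of
\[ x_1^{-k}\,\frac{P(x_1)P(x_2)P(x_3)(1-p^{-1/2}yx_4)(1-p^{-1/2}yx_4^{-1})}{(1-y^2)\prod_{i<j}(1-x_ix_j)(1-x_i/x_j)} . \]
The sum $A_0$ for $\SO_6\times\SO_3$, in which the factors containing $x_1$ are omitted, is a non-zero constant. Summing first over the stabiliser of $x_1$, we recognise a partial fraction expansion:
\[ \sum_{k\ge0}p^{3k}B^0(t(p^k))\,x^k=\frac{(1-x^2)P(x)}{\prod_j(1-x_jx)(1-x_j^{-1}x)}\,B^0(1). \]
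Here $P(x)$ is the eigenvalue of $1-p^{-1}T_px+p^{-1}x^2$, with $T_p$ the usual Hecke operator of $\PGL_2$.

Pair the bounded function $B$ with the forms in the spectral decomposition of $L^2([\PGL_2])$, which are all integrable. This shows that the same identity holds for $B$, with $P(x)$ replaced by that operator. Now take $x=p^{-s}$ and put $w_j=\mathcal F(d(p^j))$, which is zero for $j<0$. Since $(T_pw)_j=pw_{j+1}+w_{j-1}$, we get
\begin{align*}
I_p(\mathcal F)&=(1-x^2)^{-1}\sum_{j,k\ge0}p^{2k}x^{j+k}\,\mathcal F(d(p^j)t(p^k))\\
&=L(s,\tau_p,\Spin^+)\sum_{j\ge0}x^j\big(w_j-xw_{j+1}-p^{-1}xw_{j-1}+p^{-1}x^2w_j\big).
\end{align*}
The last sum telescopes to $w_0$.
\end{proof}

\begin{lemma}\label{ram}
Fix a prime $p$ and an open compact subgroup of $\G(\Q_p)$. There are a $\Q$-valued $\Phi_p$ with $\Phi_p(0)=0$ and an element $\mu_p$ of the group algebra of $\G(\Q_p)$ such that, for every $\Psi_f$ fixed by this subgroup,
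\[ I_p\big(h_p\mapsto c(\tilde h_p\mu_p\Psi_f)\big)=c(\mu_p\Psi_f)=c(\Psi_f). \]
\end{lemma}

\begin{proof}
Choose $k\geq 1$ such that $t(1+p^k\Z_p)$ lifts to the given subgroup. In the integral defining $\beta(t(a))$, only the $w_p$ in a compact open set $C$ contribute, and $C$ depends only on that subgroup. Average $\Psi_f$ over $U(\Q_p)$ against a function whose Fourier transform is the characteristic function of $\{w\in C:\langle w_1,w_2\rangle\in1+p^k\Z_p\}$. The new vector $\Psi'_f$ satisfies $c(\tilde t(a)\Psi'_f)=c(\Psi_f)$ for $a\in1+p^k\Z_p$, and $c(\tilde t(a)\Psi'_f)=0$ for the other $a\in\Q_p^\times$.

Next average over the Klingen unipotent radical of $\G'(\Q_p)$. For $h$ with $he_1=a_1e_1$, this multiplies $c(\tilde h\Psi'_f)$ by an arbitrary test function of $a_1h^{-1}e_2$. We take the characteristic function of a small neighbourhood of $e_2$. Finally let $\Phi_p$ be the characteristic function of a still smaller neighbourhood of $(0,1)$. The integrand is then supported in the product of $ZU_{\H'}t(\Q_p^\times)$ with a subgroup fixing $\Psi'_f$. So the integral is a positive rational multiple of $c(\Psi_f)$, and we rescale $\Phi_p$.
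\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(2)]
Take a vector spherical outside $\Sigma$ on which $c\ne0$. Apply Lemma \ref{ram} at the primes of $\Sigma$, and then Proposition \ref{unram}. These two operations take place at disjoint sets of primes. For some $\tau$ we obtain data $\Phi^1,\Psi^1_f$ with $c(\Psi_f^1)\ne0$. Integrating \eqref{finite} one prime at a time gives
\[ I(s,\Phi^1,\Psi^1)=\gamma_n(s)\,L^\Sigma(s,\tau,\Spin^+)\,c(\Psi^1_f). \]
The factorisation of $L^\Sigma(s,\pi,\Spin)$ follows from Proposition \ref{unram}(1).

By the functional equation, $I(s,\widehat\Phi^1,\Psi^1)=I(1-s,\Phi^1,\Psi^1)$. Modify the pair $(\widehat\Phi^1,\Psi_f^1)$ at $q$ by Lemma \ref{ram}, and call the result $(\Phi,\Psi_f)$. Then $\Phi_f(0)=0$ and $c(\Psi_f)=c(\Psi_f^1)$. In \eqref{finite}, the factor $L(s,\tau_q,\Spin^+)$ is replaced by $1$. Hence
\[ I(s,\Phi,\Psi)=\gamma_n(1-s)\,c(\Psi_f)\,\frac{L^\Sigma(1-s,\tau,\Spin^+)}{L(s,\tau_q,\Spin^+)} . \]
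Let $s\to0$ and apply Theorem \ref{regint}. The value $\gamma_n(1)$ is finite and non-zero.
\end{proof}

\section{Non-vanishing}

We must produce $\pi$ with $c\ne0$. The matrix coefficients of $\pi^1$ are not integrable, so we cannot form their Poincar\'e series. We use a tower of congruence subgroups instead.

\subsection{A local model}

\begin{lemma}\label{local}
There are a smooth vector $v'\in\pi^1$ and $g'\in\Sp(W')(\R)$ such that
\[ F_\infty(g)=\int_{R(\R)}\langle\pi^1(xg)v_\H,v'\rangle\chi_{w^0}(x)\,dx \]
is square integrable modulo $R(\R)$ and satisfies $\int_{\SL_2(\R)\backslash\Sp(W'')(\R)}F_\infty(hg')\,dh\ne0$.
\end{lemma}

\begin{proof}
All groups in this proof are real. The smooth coefficients of $\pi^1$ lie in the Harish-Chandra Schwartz space. Functions satisfying the Schwartz bounds are integrable over $R$. Indeed, their integrals over $U$ satisfy the Schwartz bounds on the Levi subgroup, and the function $\Xi$ of $\Sp_4$ is integrable over $\SL_2$ up to logarithmic factors. These bounds are stable under convolution, so $F_\infty$ is square integrable.

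Put $m(g)=\langle\pi^1(g)v_\H,v_\H\rangle$. By \cite{Sun}, the diagonal coefficient of a non-zero vector in the minimal $K$-type of a cohomological unitary representation is positive on $\exp\p_\R$. As $K\cap\H$ fixes $v_\H$, the function $m$ is positive on $\SL_2\times\SL_2\times\Sp_4$. In Cartan coordinates $(s_1,s_2)$ and $(t_1,t_2)$ on $\Sp(W')\times\Sp(W'')$, the function $\Xi$ of $\Sp_8$ is bounded by $e^{-3s_1-s_2-4t_1-2t_2}$ times a polynomial. So $m'(g)=\int_{\Sp(W'')}m(gh)\,dh$ is a Schwartz function on $\Sp(W')$.

Let $k\in\{1,2\}$ and let $\phi$ be a Schwartz function on $\Sp_{4k}\supset\Sp_{2k}\times\Sp_{2k}$. Let $U_k\subset\Sp_{4k}$ be the unipotent radical attached to a Lagrangian of the first factor, and let $U_k'$ be its centre. For $w\in(\R^{2k})^k$ and $h$ in the second factor, put $\phi_w(h)=\int_{U_k}\phi(uh)\chi_w(u)\,du$. Differentiating on the left and on the right gives, for all $j$,
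\[ \phi_w(h)\ll\Xi(h)(1+\log\|h\|)^{-j}(1+|w|+|h^{-1}w|)^{-j}. \]
The integral of the last factor over $w$ is $O(e^{-k\sum t_i})=O(\Xi(h))$. So Fourier inversion and Fubini's theorem give
\[ \int_{\Sp_{2k}}\int_{U'_k}\phi(uh)\,du\,dh=\int_{(\R^{2k})^k}\int_{\Sp_{2k}}\phi_w(h)\,dh\,dw . \]

Take $k=1$ and $\phi=m'$. The left side is positive, so $\int\phi_w(h)\,dh\ne0$ for some $w\neq0$. The stabiliser of $w$ and $U_1$ together contain a Siegel unipotent radical on which the character is trivial. Hence some two-sided translate of $m'$ has a non-zero integral over $U'$.

Now take $k=2$, and let $\phi$ be the same translate of $m$. We get $\int\phi_w(h)\,dh\ne0$ for some $w$ with $\langle w_1,w_2\rangle\ne0$. An element of $\GL(X)\times\Sp(W'')$ moves $w$ to $w^0$, and the lemma follows.
\end{proof}

\subsection{A spectral gap}
We use the following part of \cite{Art}. A discrete automorphic representation of a split symplectic or special orthogonal group has a parameter $\boxplus_i\sigma_i[d_i]$, with $\sigma_i$ unitary, cuspidal and self-dual on a general linear group. The parameter gives the images of its Satake parameters and of its infinitesimal character in the standard representation.

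Let $\Delta$ be the Casimir eigenvalue of $\pi^1$ minus the Casimir operator, acting on the $V$-isotypic part of a unitary representation. By Kuga's lemma, $\Delta\ge0$. By \cite{VZ}, its kernel generates a multiple of $\pi^1$. Let $\pr$ be the orthogonal projector onto this kernel.

\begin{lemma}\label{gap}
There is $\delta>0$ such that $\Delta$ has no spectrum in $(0,\delta)$ on $L^2(\Gamma\backslash\Sp_8(\R))$, for any congruence subgroup $\Gamma$.
\end{lemma}

\begin{proof}
We argue as in \cite{BC}. Otherwise there are representations in the spectral decompositions, containing $V$, whose eigenvalues are positive and tend to $0$. By elliptic regularity, a subsequence of their normalised coefficients converges with all derivatives. The limit is a positive definite function killed by $\Delta$. So their infinitesimal characters tend to that of $\pi^1$, which is $\{0,\pm(n-3),\dots,\pm n\}$.

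By \cite{Art} and the theory of Eisenstein series, each of these characters is a union of segments of step one. With a segment of centre $a$, it contains a segment of the same length and of centre $b$, where $z^a\bar z^b$ occurs in the archimedean parameter of a unitary cusp form on some $\GL_m$, $m\le9$. Thus $a-b\in\Z$, and $|\mathrm{Re}(a+b)|\le1-\frac1{41}$ by the Luo--Rudnick--Sarnak bound, as extended in \cite{MS}.

Near the limit, $a+b$ is close to an integer, which must be $0$. The nine entries are well separated and stable under negation, so $b=-a$. Hence $2a\in\Z$. The infinitesimal character is then equal to its limit, and $\Delta=0$. This is a contradiction.
\end{proof}

Let $\kappa$ be the Fourier transform of an even non-negative test function of integral $1$, and put $\mathcal A=\kappa(\sqrt\Delta)$. By finite propagation speed, $\mathcal A$ is convolution with a smooth compactly supported function. In every unitary representation $\mathcal A^j\to\pr$ strongly. By Lemma \ref{gap}, on congruence quotients the convergence holds in norm, uniformly in $\Gamma$.

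\subsection{Construction of cusp forms}

\begin{proposition}\label{exist}
There is a representation $\pi$ of type $n$ with $c\ne0$, such that all $d_i$ equal $1$ in the parameter of its restriction to $\Sp_8$.
\end{proposition}

\begin{proof}
Put $\mathcal G=\Sp(W)(\R\times\Q_2)$. All functions below are $V$-isotypic and right $\Sp_8(\Z_2)$-invariant. For an odd prime $N$, let $\Gamma_N\subset\Sp_8(\Z[\frac12])$ be the subgroup fixing $e_1,e_2$ modulo $N$. Let $\Gamma_\infty$ be the subgroup fixing $e_1,e_2$. Define $\varphi_w$, $\ell$ and $\beta$ as before, with $\Z[\frac12]\subset\R\times\Q_2$ in place of $\Q\subset\A$. At real points only integral $w$ contribute to $\beta$, so its finite part is trivial, here and in the adelic definition.

Let $T$ be the spherical Hecke operator at $2$ with Satake transform $\prod(2-\rho)$, where $\rho$ runs over the roots of $\SO_9(\C)$.

\emph{Step 1: the limit.} Let $\mathcal L$ be the representation of $\mathcal G$ unitarily induced from $(R,\chi_{w^0}^{-1})$. Its factor at $2$ is tempered. Indeed, its coefficients are dominated by those of $L^2(R\backslash\Sp_8)$, which is parabolically induced from $L^2(\GL_2)\otimes L^2(\SL_2\backslash\Sp_4)$. The last space embeds in $L^2(W''^2)$, where the coefficients of test functions are $O(\Xi)$; we conclude by \cite{CHH}. So $T$ is invertible on the spherical vectors of $\mathcal L$.

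The map $\ell:L^2(\Gamma_\infty\backslash\mathcal G)\to\mathcal L$ is bounded and onto. This is because its adjoint, summation over $(R\cap\Gamma_\infty)\backslash\Gamma_\infty$, is a multiple of an isometry, by the orthogonality of the $\chi_w$.

If $F\in\mathcal L$ is fixed by $\mathcal A$, then $F$ and all its derivatives are $O(\|g\|^A\|F\|_2)$ on $\Sp_8(\R)$, with one exponent $A$. Equivariance under $U$ then forces $F(hg')$ to decay rapidly in $h^{-1}w^0$. So $F\mapsto\int F(hg')\,dh$ is continuous on $\pr\,\mathcal L$. It is non-zero by Lemma \ref{local}, applied to the product of $F_\infty$ with a function supported on $R(\Q_2)\Sp_8(\Z_2)$.

Combining these three facts, we find $\phi\in C_c^\infty(\Gamma_\infty\backslash\mathcal G)$ such that $\varphi_\infty=\pr\,T\phi$ has $\beta_{\varphi_\infty}(g')\ne0$.

\emph{Step 2: the tower.} Let $\phi_N$ be the push-forward of $\phi$ to $\Gamma_N\backslash\mathcal G$, and put $\varphi_N=\pr\,T\phi_N$. Since $\pi^1$ is tempered, $\varphi_N$ is a cusp form \cite{Wal}. Every compact subset of $\Gamma_\infty\backslash\mathcal G$ embeds in $\Gamma_N\backslash\mathcal G$ for large $N$. So $\|\varphi_N\|_2$ is bounded. The uniform convergence $\mathcal A^j\to\pr$ shows that $\varphi_N\to\varphi_\infty$ locally in $L^2$. As $\mathcal A$ fixes these functions, the convergence is locally uniform.

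\emph{Step 3: no mass escapes in the period.} We restrict to $\Sp_8(\R)$ and intersect the discrete groups with $\Sp_8(\Z)$. Let $\mathcal D_Y\subset\SL_2(\R)$ be the part of the standard fundamental domain with height in $[Y,2Y]$. We claim that, for some $A$,
\begin{equation}\label{tail}
\int_{\mathcal D_Y}|\varphi_{N,w^0}(kg)|^2dk\ll\|g\|^A(1+Y^{1/2}/N)^2 .
\end{equation}
Let $C$ be the support of the kernel of $\mathcal A$, and put $\mathcal U=\Gamma_\infty U(\R)\mathcal D_YgC$. Use $\varphi_N=\mathcal A\varphi_N$, and then Bessel's inequality for the characters $\chi_w$ with $w\in\Sp_4(\Z)w^0$. This bounds the left side of \eqref{tail} by a power of $\|g\|$ times $\int_{\Gamma_\infty\backslash\mathcal U}|\varphi_N|^2$.

It remains to bound the fibres of $\Gamma_\infty\backslash\mathcal U\to\Gamma_N\backslash\Sp_8(\R)$. Suppose that $x\in ukgC$ and $\gamma x\in\mathcal U$ with $\gamma\in\Gamma_N$. The coset $\Gamma_\infty\gamma$ is determined by the integral vectors $y_i=(\gamma^{-1}e_i-e_i)/N$ for $i=1,2$. They satisfy $|(uk)^{-1}y_i|\ll\|g\|^2/N$. The lattice $(uk)^{-1}\Z^8$ has a basis whose Gram--Schmidt lengths are comparable to $Y^{1/2}$, to $Y^{-1/2}$, and six times to $1$. So each $y_i$ has $O(\|g\|^{16}(1+Y^{1/2}/N))$ possible values. This proves \eqref{tail}.

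The volume of $\mathcal D_Y$ is $O(1/Y)$. By Cauchy--Schwarz, $\mathcal D_Y$ contributes $O(\|g\|^A(Y^{-1/2}+N^{-1}))$ to $\ell\varphi_N(g)$.

Very high in the cusp we use instead a bound $\|\varphi_N\|_\infty\ll N^B$. It follows from the usual proof that cusp forms decay \cite[I.2.10]{MW}. The equation $\varphi_N=\mathcal A\varphi_N$ gives moderate growth of all derivatives, uniformly in $N$. A fixed number of integrations by parts then gives boundedness, and each costs a fixed power of $N$. So the heights above $N^{B+1}$ contribute $O(1/N)$.

Summing over dyadic ranges, the heights above $Y$ contribute
\[ O\big(\|g\|^A(Y^{-1/2}+N^{-1}\log N)\big) \]
to $\ell\varphi_N(g)$. Hence $\ell\varphi_N\to\ell\varphi_\infty$ pointwise, and $\ell\varphi_N(g)\ll\|g\|^A$ uniformly in $N$. As in Step 1, this gives uniform rapid decay in $h^{-1}w^0$. By dominated convergence, $\beta_{\varphi_N}(g')\ne0$ for large $N$.

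\emph{Step 4: conclusion.} Let $K_N\subset\G(\widehat\Z)$ be the subgroup which fixes $e_1,e_2$ modulo $N$ and has similitude $1$ modulo $N$. Then $\pm\Gamma_N\backslash\Sp_8(\R)$ is a connected component of $\G(\Q)Z(\A)\backslash\G(\A)/K_N$. The element $-1$ acts trivially on $\pi^1$, so we can extend $\varphi_N$ by zero. Some irreducible constituent $\pi$ has $\beta\ne0$ on $V\otimes\pi_f$. It is of type $n$, and $c\ne0$ by Proposition \ref{arch}.

As $\varphi_N$ lies in the image of $T$, no root takes the value $2$ on the Satake parameter of $\pi_2$. If some $d_i$ exceeded $1$, the raising operator of Arthur's $\SL_2$ would be an eigenvector of that parameter with eigenvalue $2$. So all $d_i$ equal $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Take $\pi$ as in Proposition \ref{exist}, and a vector on which $c\ne0$. Its restriction to $\Sp_8$ is cohomological. So there is a nine-dimensional $3$-adic Galois representation whose Frobenius eigenvalues at almost all $q$ are the standard Satake parameters of $\pi_q$ (see \cite[\S2]{KS}). By Chebotarev's theorem, choose an odd prime $q$ at which our vector is spherical and all these eigenvalues are residually equal to $1$.

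A ratio of two eigenvalues of $\Spin(\pi_q)$ is a monomial in the standard parameters, so it is not $-1$. Thus $1$ and $-1$ are not both eigenvalues of $\Spin(\pi_q)$. Twisting $\pi$ by a quadratic character of the similitude changes $c$ only by a sign. After such a twist, unramified at $q$, we may assume that $1$ is not an eigenvalue.

Apply Theorem \ref{thmB}(2) with $q\notin\Sigma$. By Proposition \ref{unram}(1), $L(0,\tau_q,\Spin^+)$ is finite. It remains to show that $L^\Sigma(s,\tau,\Spin^+)$ has no zero at $s=1$.

This function is the standard $L$-function of a cuspidal constituent $\tau'$ of the pull-back of $\tau$ to $\SO_8$. Since all $d_i$ equal $1$, the standard Satake parameters of $\pi_p$ have absolute value less than $p^{1/2}$. So no root of $\SO_9$ takes the value $p$ on them. The roots of $\Spin_8$ are among the roots of $\Spin_9$, so the same holds for $\tau'_p$. As in Step 4 above, the parameter of $\tau'$ has all $d_i=1$. Thus $L^\Sigma(s,\tau,\Spin^+)$ is a product of partial $L$-functions of unitary cusp forms on general linear groups. These do not vanish at $s=1$ \cite{JS}.
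\end{proof}

\end{document}
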